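# An elementary proof of the three-solutions theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitag, Jaoui and Moosa proved that if any three distinct nonalgebraic solutions of an algebraic differential equation of order greater than one are independent, then any number of them are. For autonomous equations, two solutions suffice. We give a direct proof of this theorem and of its version for types in differentially closed fields. The proof uses no geometric stability theory, algebraic groups or classification theorems. Its main inputs are Krull's intersection theorem and Weyl's theorem on complete reducibility.

## 1. Introduction

All fields have characteristic zero. Tuples are *independent* over a differential field $k$ if the differential fields they generate are algebraically independent over $k$. A type *satisfies $D_m$* if any $m$ or fewer distinct realisations are independent. The *order* of the type of $a$ over $k$ is $\operatorname{trdeg}_k k\langle a\rangle$. A nonalgebraic stationary type is *minimal* if, for every differential field $F\supseteq k$, each realisation is either independent from $F$ or algebraic over $F$.

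We prove the following results of [FJM1] (Theorems 3.6 and 3.9, which contain Theorem C, and Theorem A).

**Theorem 1.** *Let $p$ be a stationary nonalgebraic type in $\mathrm{DCF}_0$.*

*(a) If $p$ satisfies $D_3$, then $p$ is minimal. Moreover, either $p$ satisfies every $D_m$, or $p$ has order one, is nonorthogonal to the constants, and fails $D_4$.*

*(b) If $p$ is over the constants and satisfies $D_2$, then $p$ is minimal and satisfies every $D_m$.*

**Theorem 2.** *Let $P(y,\delta y,\dots,\delta^ny)=0$ be an equation of order $n$ over $(k,\delta)$. Say that $(C_m)$ holds if, for any $m$ distinct solutions $a_j\notin\overline k$, the elements $\delta^ia_j$ with $i<n$ are algebraically independent over $k$.*

*(a) If $n>1$, then $(C_3)$ implies every $(C_m)$. In any order, $(C_4)$ does.*

*(b) If $\delta=0$ on $k$, then $(C_2)$ implies every $(C_m)$.*

### Previous proofs

Freitag and Moosa [FM] first proved Theorem 2(a), for $n>1$, with $n+2$ in place of $3$. The proof of the sharp result in [FJM1] rests on:

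- the Hrushovski–Sokolović trichotomy, including the classification of nontrivial locally modular types by Manin kernels;
- the Moosa–Pillay analysis of types without proper fibrations;
- the binding group theorem and Weil's group chunk theorem;
- Knop's classification of 2-transitive algebraic group actions [Kn];
- the classification of strongly minimal homogeneous spaces;
- in the autonomous case, Kolchin's Galois theory and a structure theorem of Rosenlicht.

The later paper [FJM2] gives another route to minimality, again through the Zilber dichotomy, binding groups and Knop's theorem. The Bourbaki exposition [MP] of the autonomous case also uses the trichotomy and binding groups. Pillay and Ziegler [PZ] gave a short proof of the dichotomy using jets, but this does not replace the other inputs. I know of no earlier proof that avoids them.

### What is new

The proof below uses none of the results in that list. It has two cases.

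1. *No rational first integral exists over any extension of the base* (§3). A relation among solutions then gives a moving correspondence between solutions. Under $D_3$, every such correspondence is an involution, and one differentiation shows that commuting involutions cannot move. In the autonomous case, the relation would produce a new constant.
2. *A first integral exists* (§5). It yields a finite-dimensional Lie algebra of vector fields which is $m$-transitive whenever $D_m$ holds. A short lemma (§4) shows that 3-transitivity forces dimension one.

Several ideas are borrowed, and are proved here in the form needed. Lemma 3 and the specialisation of a constant to a rational number in §5 come from [FJM1]. Lemma 6(ii) is the jet argument of [PZ]. The Lie algebra is the infinitesimal form of the binding group, in the spirit of Lie's theory of superposition rules. The linearisation in §4 is Hermann's [He], and splitting into cases by abelian ideals is classical for primitive Lie algebras (see [Dr]). The analogue for compact Kähler manifolds in [FJM1, §5] is not treated.

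## 2. Preliminaries

Let $\mathcal U$ be a large saturated differentially closed field, with constants $C$. We may take the base $k$ to be an algebraically closed differential field. The letters $E,F,H,L$ denote small differential subfields of $\mathcal U$ containing $k$, and a bar denotes algebraic closure. Independence is over $k$ unless stated otherwise.

We use three standard facts. For (U) and (P), see [Ma].

**(U)** Every small differential extension of $F$ embeds in $\mathcal U$ over $F$, uniquely up to $\operatorname{Aut}(\mathcal U/F)$. The fixed field of this group is $F$. If $F=\overline F$, the image can be chosen linearly disjoint over $F$ from any given small extension.

**(P)** In a differential $\mathbb Q$-algebra, a minimal prime over a differential ideal is differential.

**(L)** Let $N$ be a field with a derivation (or a group of automorphisms), and let $N_0$ be its constant (or fixed) field. Every stable subspace of $N^r$ has a basis in $N_0^r$, namely its reduced echelon basis. Applying this to spaces of linear relations shows that if $N$ is a stable subfield of $M$, then $N$ and $M_0$ are linearly disjoint over $N_0$.

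Let $S$ be the set of realisations of some family of nonalgebraic types over $k$. We call its elements *solutions*. Theorem 1 concerns one type, but Theorem 2 may involve several. We define $D_m$ for $S$ as for a type, and **assume throughout §§2, 3 and 5 that $S$ satisfies $D_2$**.

Let $p$ be any of these types, and let $K$ be an abstract copy of $k\langle a\rangle$ for $a\models p$.

**Lemma 3.** *There is no differential field strictly between $k$ and $K$.*

*Proof.* If $k\subseteq E\subsetneq k\langle a\rangle$, some $\sigma\in\operatorname{Aut}(\mathcal U/E)$ moves $a$. By $D_2$, the fields $k\langle a\rangle$ and $k\langle\sigma a\rangle$ are independent. Both contain $E$, so $E=k$. ∎

In particular, no $y\in K$ is differentially transcendental, since $k\langle\delta y\rangle$ would violate the lemma. So $K=k(V)$ for an irreducible affine variety $V$ of dimension $n\geq1$. After shrinking $V$, we may assume that $\delta$ preserves $k[V]$ and that $V$ is smooth with étale coordinates $t_1,\dots,t_n$.

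We identify realisations of $p$ with the points of $V(\mathcal U)$ that are generic over $k$ and at which evaluation commutes with $\delta$. If such a point $a$ is independent from $F$, then $F(a)$ is the differential field $F(V)=\operatorname{Frac}(F\otimes_kK)$. Hence any two such points are conjugate over $F$.

**Lemma 4.** *Assume $D_m$. Let $y_1,\dots,y_m$ be distinct points of $V$, each generic over $k$, with coordinates in any field extension of $k$. Then no nonzero differential ideal of $k[V^m]$ vanishes at $y=(y_1,\dots,y_m)$.*

*Proof.* Otherwise, by (P), a nonzero prime differential ideal $\mathfrak p$ vanishes at $y$. Embedding $k[V^m]/\mathfrak p$ in $\mathcal U$ gives a tuple $(a_1,\dots,a_m)$ that specialises to $y$. The $a_i$ are therefore distinct and generic, so they are distinct solutions. They are dependent because $\mathfrak p\ne0$. ∎

We say that $p$ *has a first integral* if, for some $F$, the field $F(V)$ has a constant outside $F$. In that case $p$ is nonorthogonal to the constants.

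## 3. The case without first integrals

**Proposition 5.** *Suppose that no type of a solution has a first integral. Then all these types are minimal. If in addition $S$ satisfies $D_3$, or $\delta=0$ on $k$, then $S$ satisfies every $D_m$.*

Assume in this section that there are no first integrals. For algebraically closed $E$, a *free extension* of $E$ is a field $\overline{E(b_1,\dots,b_s)}$, where each $b_i$ is a solution independent from $E(b_1,\dots,b_{i-1})$. By induction on $s$, a free extension has the same constants as $E$.

**Lemma 6.** *Let $E'$ be a free extension of $E$.*

*(i) If $W$ is a finite-dimensional differential module over $E$, then all horizontal vectors and all $\delta$-stable subspaces of $W\otimes_EE'$ are defined over $E$.*

*(ii) Let $Z\subseteq V^r$ be defined by a prime differential ideal $I\subset E'[V^r]$. If $Z$ contains a tuple of solutions $x\in V^r(E)$, then $Z$ is defined over $E$.*

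*Proof.* (i) Choose an algebraically closed $H\supseteq E$, independent from $E'$ over $E$, over which $W$ has a horizontal basis. The field $\overline{HE'}$ is a free extension of $H$, so its constants lie in $H$. Hence all horizontal vectors over $\overline{HE'}$ are defined over $H$. By (L), so are all stable subspaces. The given vector or subspace is therefore defined over $H\cap E'=E$.

(ii) The ideal $\mathfrak m\subset E[V^r]$ of $x$ is differential. By (i), applied to $W=E[V^r]/\mathfrak m^j$, each ideal $I+\mathfrak m^jE'[V^r]$ is defined over $E$. By Krull's intersection theorem, the intersection of these ideals is $I$. ∎

*Proof of Proposition 5.*

**Step 1: minimality.** Choose $a\models p$ and $F=\overline F$ so that the Zariski locus $Z=\operatorname{loc}(a/F)$ has the largest possible dimension $d<n$. We must show that $d=0$.

Let $a_1,a_2,\dots$ be conjugates of $a$ over $F$, independent over $F$. Since $Z$ is defined over a finitely generated extension of $k$,
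$$\operatorname{trdeg}_kk(a_1,\dots,a_i)\le id+O(1).$$
So there is a first $i\ge1$ such that $a_{i+1}$ depends on $E'=\overline{k(a_1,\dots,a_i)}$. The locus of $a_{i+1}$ over $E'$ contains $Z$, so it equals $Z$ by maximality of $d$.

Now $E'$ is a free extension of $\overline{k(a_1)}$, and $a_1\in Z$. By Lemma 6(ii), $Z$ is defined over $\overline{k(a_1)}$. Thus $a_2\in Z$ depends on $a_1$, and $D_2$ gives $a_2=a_1$. These two points are independent over $F$, so $d=0$.

By minimality, adjoining any finite set of solutions and taking the algebraic closure now gives a free extension. Lemma 6(ii), with $E=\overline{k(x)}$ and $E'=\overline{H(x)}$, therefore gives:

> $(*)$ If $H$ is a free extension of $k$ and $x$ is a tuple of realisations of $p$, then $\operatorname{loc}(x/H)$ is defined over $H\cap\overline{k(x)}$.

**Step 2: a relation gives a correspondence.** Call $(a,a',H)$ a *link* if $H$ is a free extension of $k$ and $a\neq a'$ are solutions of the same type, lying outside $H$ and dependent over $H$.

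Suppose that some $D_m$ fails. Take a minimal dependent set of solutions $\{a,b,c_1,\dots,c_s\}$, and put
$$F=\overline{k(c_1,\dots,c_s)},\qquad E=\overline{k(b)},\qquad L=\overline{F(a)}=\overline{F(b)}.$$
The last equality holds by Step 1. Choose $\sigma\in\operatorname{Aut}(\mathcal U/E)$ such that $L$ and $\sigma L$ are linearly disjoint over $E$. Put $a'=\sigma a$ and $H=\overline{F\cdot\sigma F}$.

By $D_2$ we have $a\notin E$, so $a\ne a'$. The solutions $b,c_1,\dots,c_s,\sigma c_1,\dots,\sigma c_s$ are independent, so $b\notin H$. Both $a$ and $a'$ are interalgebraic with $b$ over $H$. Hence $(a,a',H)$ is a link. From now on $V$ is the variety attached to the type of $a$.

**Step 3: contradiction when $\delta=0$ on $k$.** The derivation $\delta|_{k(a)}$ is $k$-linear, so it extends to an $F$-linear derivation $\partial$ of $L$. It commutes with $\delta$, as one checks on $F$ and on $k(a)$. Thus $\partial|_E$ is a horizontal vector of $\operatorname{Der}_k(E)\otimes_EL$, where $\delta$ acts by commutator. Lemma 6(i) gives $\partial E\subseteq E$.

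Consequently $\partial$ and $\sigma\partial\sigma^{-1}$ agree on $E$. By linear disjointness, they extend to a single derivation of $\overline{L\cdot\sigma L}$. This derivation vanishes on $H$ and equals $\delta$ on $\overline{k(a,a')}$. So $H\cap\overline{k(a,a')}$ consists of constants. It therefore equals $k$, because $H$ is a free extension of $k$.

By $(*)$, the proper subvariety $\operatorname{loc}(a,a'/H)$ of $V^2$ is defined over $k$. This contradicts $D_2$.

**Step 4: contradiction under $D_3$.** We first claim that *for every link $(a,a',H)$ there is a birational involution $\varphi$ of $V$ over $H$ with $a'=\varphi(a)$.*

Both $a$ and $a'$ are independent from $H$, so some $\tau\in\operatorname{Aut}(\mathcal U/H)$ sends $a$ to $a'$. Let $H_0=H\cap\overline{k(a,a')}$. By $(*)$, $a'$ is algebraic over $H_0(a)$. Therefore
$$\tau a'\in\overline{H_0(a')}\subseteq\overline{k(a,a')}.$$
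Since $\tau a'\ne\tau a=a'$, condition $D_3$ forces $\tau a'=a$.

The same argument applies to $\tau\rho$ for every $\rho\in\operatorname{Aut}(\mathcal U/H(a))$, so every such $\rho$ fixes $a'$. Hence $a'=\varphi(a)$ for a rational map $\varphi$ over $H$. Applying $\tau$ gives $a=\varphi(a')$, which proves the claim.

Take $\varphi$ from the link of Step 2. Write $\varphi=\psi(e,\cdot)$, where $e$ is a finite tuple from $H$, $T=\operatorname{loc}(e/k)$, and $\psi:T\times V\dashrightarrow V$ is defined over $k$. Let $(H',e')$ be a conjugate of $(H,e)$ over $k$, independent from $H$. Put $\varphi'=\psi(e',\cdot)$.

Let $z$ be a solution in $V$ outside $\overline{HH'}$. Then $\varphi\varphi'(z)$ is also such a solution. Either it equals $z$, or $(z,\varphi\varphi'(z),\overline{HH'})$ is a link. In both cases $(\varphi\varphi')^2=\mathrm{id}$, so the involutions $\varphi$ and $\varphi'$ commute.

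Since $(e,e')$ is generic in $T^2$, the rational map $\Phi(u,w,x)=\psi(u,\psi(w,x))$ satisfies
$$\Phi(u,w,x)=\Phi(w,u,x),\qquad \Phi(u,u,x)=x.$$
It is regular at $(e,e,a)$, because $(e,a)$ and $(e,a')$ are generic in $T\times V$. At that point the two identities give $d_u\Phi=d_w\Phi$ and $d_u\Phi+d_w\Phi=0$. Hence
$$d_u\psi(e,a')=d_u\Phi(e,e,a)=0.$$
As $(e,a')$ is generic, $\psi$ does not depend on $u$. So $a'\in k(a)$, contradicting $D_2$. ∎

## 4. A lemma on formal vector fields

Let $\kappa$ be a field and $R=\kappa[[x_1,\dots,x_n]]$, with $n\geq1$ and maximal ideal $\mathfrak m$. A *vector field* is a derivation $\sum r_i\,\partial/\partial x_i$ with $r_i\in R$. A *point* is a $\kappa$-homomorphism $y:R\to\Omega$ into a field. Its coordinate vector is $y(x)\in\Omega^n$, and the value at $y$ of a vector field $Y$ is $y(Yx)\in\Omega^n$.

Call a Lie algebra $\mathfrak h$ of vector fields *2-transitive off the origin* if its values span $\Omega^n$ at any point with nonzero coordinate vector, and span $\Omega^{2n}$ at any pair of points with distinct nonzero coordinate vectors.

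**Lemma 7.** *Let $\mathfrak h$ be 2-transitive off the origin.*

*(i) If $X\neq0$ is a vector field with $[X,[X,\mathfrak h]]=0$, then $[X,\mathfrak h]$ has rank $n$ over $\operatorname{Frac}R$. In particular, no nonzero vector field commutes with $\mathfrak h$.*

*(ii) If $\mathfrak h$ is finite-dimensional and vanishes at the origin, then $n=1$ and $\dim\mathfrak h\le2$.*

*Proof.* (i) Let $\Omega=(\operatorname{Frac}R)((s))$. Consider the inclusion $y:R\to\Omega$ and its image under the flow of $X$, namely $z=e^{sX}:R\to R[[s]]\subset\Omega$. Their coordinate vectors are distinct and nonzero.

For $Y\in\mathfrak h$ we have $e^{sX}Y=(Y+s[X,Y])e^{sX}$. So the value of $Y$ at $(y,z)$ is
$$\bigl(Yx,\ J\cdot(Yx+s[X,Y]x)\bigr),$$
where $J$ is the Jacobian matrix of $e^{sX}x$. These values can span $\Omega^{2n}$ only if the vectors $[X,Y]x$ span $\Omega^n$.

(ii) Suppose first that $\mathfrak h$ has no nonzero abelian ideal. By Weyl's theorem [Ja, Ch. III], its finite-dimensional representations are completely reducible. So each surjection $\mathfrak m/\mathfrak m^{j+1}\to\mathfrak m/\mathfrak m^j$ has an equivariant section. Composing these sections and passing to the limit lifts $\mathfrak m/\mathfrak m^2$ equivariantly to $\mathfrak m$. This gives coordinates $u_i$ in which $\mathfrak h$ acts linearly. Then $\sum u_i\,\partial/\partial u_i$ commutes with $\mathfrak h$, contradicting (i).

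So $\mathfrak h$ has a nonzero abelian ideal $\mathfrak a$. By (i), applied to any nonzero $X\in\mathfrak a$, there are $X_1,\dots,X_n\in\mathfrak a$ that are linearly independent over $\operatorname{Frac}R$. If $\sum w_iX_i$, with $w_i\in\operatorname{Frac}R$, commutes with all the $X_j$, then $X_jw_i=0$ for all $i,j$, so $w_i\in\kappa$. Thus the $X_i$ form a basis of $\mathfrak a$, and $\mathfrak a$ is the kernel of $\operatorname{ad}:\mathfrak h\to\mathfrak{gl}(\mathfrak a)$. In particular,
$$\dim\mathfrak h\le n+n^2.$$

It remains to show that $n=1$. The determinant $\Delta=\det(X_ix_j)$ is nonzero and lies in $\mathfrak m$. Let $f$ be an irreducible factor of $\Delta$ in the factorial ring $R$. For $Y\in\mathfrak h$, taking the Lie derivative of $X_1\wedge\dots\wedge X_n$ gives
$$Y\Delta=\bigl(\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak a})+\operatorname{div}Y\bigr)\Delta .$$
Hence $f$ divides $Yf$.

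So, at the point $y:R\to\operatorname{Frac}(R/f)$, the values of $\mathfrak h$ lie in the kernel of $df$. But $df\neq0$ at $y$, since some $\partial f/\partial x_j$ has smaller order than $f$. By hypothesis we must have $y(x)=0$. Thus $\mathfrak m=(f)$ and $n=1$. ∎

## 5. The case with a first integral

**Proposition 8.** *Suppose that $p$ satisfies $D_2$ and has a first integral. Then $\delta\ne0$ on $k$. If $p$ satisfies $D_3$, then $n=1$ and $p$ fails $D_4$.*

*Proof.*

**Step 1: if $D_m$ holds, with $m\geq2$, then every constant of $k(V^m)$ lies in $k$.** Suppose that $f\notin k$ is a constant. If $f$ is a function $g$ of one factor alone, replace it by $g\circ\pi_1-g\circ\pi_2$, where the $\pi_i$ are the projections. Now each map $(\pi_i,f):V^m\dashrightarrow V\times\mathbb A^1$ is dominant.

All these maps are regular and smooth on some dense affine open set $O$ that misses the diagonals. Choose $\lambda\in\mathbb Q\cap f(O)$. The level set $f=\lambda$ in $O$ is defined by a nonzero differential ideal. By smoothness, each of its components dominates every factor. A generic point of a component contradicts Lemma 4.

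It follows from (L) that $m$ independent realisations of $p$ are jointly independent from the compositum $kC$.

**Step 2: the field $M=\mathcal U(V)$ is generated by $\mathcal U$ and its own field of constants $C'$.** The group $\Gamma=\operatorname{Aut}(\mathcal U/k)$ acts on $M$ through the coefficients, commuting with $\delta$. Its fixed field is $K$. Indeed, $M=\mathcal U(t)\otimes_{k(t)}K$, and writing fractions in lowest terms shows that $\mathcal U(t)^\Gamma=k(t)$.

The compositum $N=\mathcal UC'$ is a $\Gamma$-stable differential field. Since $p$ has a first integral, $N\ne\mathcal U$. By (L), $N$ and $K$ are linearly disjoint over $N\cap K$. If $N\cap K=k$, then $\operatorname{trdeg}_NM=n=\operatorname{trdeg}_{\mathcal U}M$, which forces $N=\mathcal U$. So Lemma 3 gives $K\subseteq N$, that is, $N=M$. Using (L) again, we obtain
$$M=\operatorname{Frac}(\mathcal U\otimes_kK)=\operatorname{Frac}(\mathcal U\otimes_CC').$$
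Fix a transcendence basis $f_1,\dots,f_n\in C'$ of $M$ over $\mathcal U$.

**Step 3: the Lie algebra.** Every derivation $\partial$ of $\mathcal U$ that kills $kC$ now has two extensions to $M$. One of them, $\partial^K$, kills $K$. The other, $\partial^{C'}$, kills $C'$. Their difference
$$X_\partial=\partial^{C'}-\partial^K$$
kills $\mathcal U$, so it is a rational vector field on $V$ over $\mathcal U$.

The map $\partial\mapsto X_\partial$ is $\mathcal U$-linear, and its image $\mathfrak G$ is finite-dimensional. Indeed, if $\partial$ kills the finitely many coefficients occurring in the $f_i$, then $X_\partial f_i=0$ for all $i$, so $X_\partial=0$.

The space $\mathfrak G$ is $\Gamma$-stable. Since $V(k)$ is Zariski dense, evaluation at finitely many suitable $k$-points embeds $\mathfrak G$ equivariantly in some $\mathcal U^r$. By (L),
$$\mathfrak G=\mathcal U\otimes_k\mathfrak g,\qquad\text{where }\ \mathfrak g=\mathfrak G\cap\operatorname{Der}_kK.$$
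Each $\partial^K$ commutes with $\mathfrak g$, so $[\partial^K,\mathfrak G]\subseteq\mathfrak G$. Both ways of extending derivations respect commutators, including commutators with $\delta$. Hence
$$[X_\partial,X_\eta]=X_{[\partial,\eta]}-[\partial^K,X_\eta]+[\eta^K,X_\partial],\qquad[\delta,X_\partial]=X_{[\delta,\partial]}.$$
So $\mathfrak g$ is a finite-dimensional Lie algebra with $[\delta,\mathfrak g]\subseteq\mathfrak g$. Shrink $V$ so that its elements are regular.

**Step 4: if $D_m$ holds, with $m\geq 2$, then $\mathfrak g$ spans the tangent space of $V^m$ at every tuple of distinct generic points.** Here $\mathfrak g$ acts diagonally.

First take independent realisations $a_1,\dots,a_m$ of $p$, each generic over a differential field of definition of the $f_i$. Each $f_i(a_j)$ lies in $C$, so the chain rule gives
$$0=\partial\bigl(f_i(a_j)\bigr)=(\partial^Kf_i)(a_j)+d_{a_j}f_i(\partial a_j)=d_{a_j}f_i\bigl(\partial a_j-X_\partial(a_j)\bigr).$$
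The $df_i$ form a basis of the cotangent space at $a_j$, so $X_\partial(a_j)=\partial a_j$. By Step 1, the coordinates $t_i(a_j)$ are algebraically independent over $kC$. Hence the tangent vectors $\partial a_j$ can be prescribed arbitrarily, and $\mathfrak g$ spans at $(a_1,\dots,a_m)$.

Now put $B=k[V^m]$ and $Q=\operatorname{Der}_k(B)/B\mathfrak g$. The zero set of $\operatorname{Ann}Q$ is the locus where $\mathfrak g$ fails to span, so $\operatorname{Ann}Q\neq0$. The operator $[\delta,\cdot]$ makes $Q$ a differential module, so $\operatorname{Ann}Q$ is a differential ideal. Lemma 4 completes the step.

**Step 5: conclusion.** Let $a$ be a generic point of $V$ and $\kappa=k(a)$. The completed local ring of $V_\kappa$ at $a$ is $R=\kappa[[x]]$, where $x_i=t_i-t_i(a)$. Nonzero elements of $k[V]$ are units in $R$. So every point of $R$, in the sense of §4, gives a point of $V$ that is generic over $k$. Distinct nonzero coordinate vectors give points that differ from each other and from $a$.

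By Step 4 with $m=2$, the algebra $\kappa\otimes\mathfrak g$ is therefore 2-transitive off the origin.

Suppose that $\delta=0$ on $k$. Then $\delta|_K$ is a vector field on $V$, and it is nonzero by Step 1. Let $v$ be its $\mathcal U$-linear extension to $M$. Checking on $\mathcal U$ and $K$ shows that $v$ commutes with $\delta$ and with every $\partial^K$. In particular, $v$ preserves $C'$. Checking on $\mathcal U$ and $C'$ then shows that $v$ commutes with every $\partial^{C'}$. So $v$ commutes with $\mathfrak g$, contradicting Lemma 7(i). Hence $\delta\ne0$ on $k$.

Finally, suppose that $D_3$ holds. Let $\mathfrak h\subseteq\kappa\otimes\mathfrak g$ be the subalgebra vanishing at $a$. Step 4, applied to triples $(a,y,z)$ and pairs $(a,y)$, shows that $\mathfrak h$ is 2-transitive off the origin. Lemma 7(ii) gives $n=1$ and $\dim\mathfrak g\le1+\dim\mathfrak h\le3$. So $\mathfrak g$ cannot span a tangent space of $V^4$, and $D_4$ fails by Step 4. ∎

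## 6. Proofs of the theorems

*Proof of Theorem 1.* By stationarity, passing to the algebraic closure of the base changes neither the realisations of $p$ nor their independence. A constant base stays constant.

If $p$ has no first integral, Proposition 5 gives minimality and every $D_m$. If $p$ has one, Proposition 8 excludes case (b). In case (a), $p$ is then nonorthogonal to the constants, has order one and fails $D_4$. A type of order one is minimal. ∎

*Proof of Theorem 2.* Replace $k$ by $\overline k$, and let $S$ be the set of nonalgebraic solutions in $\mathcal U$. We may assume that $S$ is nonempty. It is then infinite, so $(C_m)$ implies $(C_j)$ for $j\le m$. By $(C_1)$, the elements $a,\dots,\delta^{n-1}a$ form a transcendence basis of $k\langle a\rangle$ for each $a\in S$. Thus every type in $S$ has order $n$, and $(C_m)$ is exactly $D_m$ for $S$.

Under each hypothesis of the theorem, Proposition 8 shows that no type in $S$ has a first integral. Proposition 5 now gives every $(C_m)$. ∎

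The geometric statements of [FJM1], Theorem B and Corollary 4.2, also follow. For a $D$-variety $V$, the irreducible invariant subvarieties of $V^m$ that dominate every factor are exactly the loci of $m$-tuples of generic solutions. The hypotheses of those statements force $V$ to be geometrically irreducible, since the components of $V^m$ are invariant. The absence of proper such subvarieties other than the diagonals is then condition $D_m$ for the generic type, which has order $\dim V$, and Theorem 1 applies.
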